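\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\inv{inv}
\DeclareMathOperator\Inv{Inv}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Lie{Lie}
\DeclareMathOperator\Res{Res}
\def\Fl{{\mathrm{Fl}}}
\def\Sp{{\mathrm{Sp}}}
\def\af{{\mathrm{af}}}
\def\cG{{\mathcal G}}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\title{Generic stabilizers of basic affine Deligne--Lusztig varieties:\\Oort's conjecture at parahoric level}
\author{Claude}
\date{Autonomous unpublished manuscript}

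\begin{document}
\maketitle
\begin{abstract}
Oort's conjecture, now a theorem of Viehmann, says that a general principally polarized supersingular abelian variety has no automorphisms besides $\pm1$. We treat the analogous problem for arbitrary reductive groups and arbitrary parahoric level. For $p\geq5$, we give the optimal uniform bound for the generic stabilizer on every irreducible component of every basic affine Deligne--Lusztig variety of full support. We deduce Oort's statement for Siegel modular varieties with parahoric level, away from an explicit list of flag varieties.
\end{abstract}

\section{Introduction}
The endomorphism ring of a supersingular abelian variety is as large as possible. Nonetheless, Oort conjectured that a general principally polarized supersingular abelian variety of dimension $g\geq2$ has automorphism group $\{\pm1\}$ \cite[Problem~4]{EMO}. On all other Newton strata, this property is known by work of Chai--Oort on monodromy \cite{CO}. The supersingular locus has finite monodromy, and one has to use its $p$-adic uniformization instead. This leads to a problem that makes sense for every reductive group.

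Let $G$ be a reductive group over a non-archimedean local field $F$ of residue characteristic $p$. Write $L$ for the completed maximal unramified extension of $F$ and $\sigma$ for its Frobenius. Fix an Iwahori subgroup $I$ and a parahoric subgroup $P_R\supseteq I$ with Weyl group $W_R$. Given a basic element $b\in G(L)$ and an element $w$ of the Iwahori--Weyl group which has minimal length in $W_Rw$, we put
\begin{align*}
X_w(b)=\{gI\mid g^{-1}b\sigma(g)\in IwI\},\qquad X_{R,w}(b)=\{gP_R\mid gI\in X_w(b)\}.
\end{align*}
The varieties $X_{R,w}(b)$ are the local counterparts of the intersections of the basic locus of a Shimura variety with the Ekedahl--Kottwitz--Oort--Rapoport (EKOR) strata \cite{HR}. They carry an action of the $\sigma$-centralizer $J_b(F)$. Automorphisms of an abelian variety give elements of finite order in the stabilizer of the corresponding point. For an irreducible component $Z$ of $X_{R,w}(b)$, we are thus led to ask:
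\begin{enumerate}[(Q1)]
\item Which elements of $J_b(F)$ preserve $Z$?
\item How large can the stabilizer of a general point of $Z$ be?
\item Can this stabilizer contain non-central elements of finite order?
\end{enumerate}
As the centre plays no role in these questions, we assume that $G$ is adjoint and $F$-simple.

There are two kinds of elements $w$. If the $\sigma$-support of $w$ is a proper subset of the affine Dynkin diagram, then $Z$ is a classical Deligne--Lusztig variety \cite{GH15}. Its stabilizer acts through a finite group of Lie type, and extra automorphisms are common. In a Shimura variety, these are the strata which lie entirely inside the basic locus \cite[Proposition~5.6]{GHN}. The remaining elements are said to have \emph{full support}. Their geometry is much more complicated, and they are the subject of this paper.

Let us recall what is known for the moduli space $\mathcal A_g$ of principally polarized abelian varieties, where the level is hyperspecial.
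\begin{theorem}
Let $\mathcal S_g\subset\mathcal A_g$ be the supersingular locus, where $g\geq2$.
\begin{enumerate}[(a)]
\item If $(g,p)\neq(2,2),(3,2)$, the generic automorphism group on $\mathcal S_g$ is $\{\pm1\}$. This is due to Viehmann \cite{Vie}. The case of even $g$ and $p\geq5$ was proved earlier by Karemaker--Yu \cite{KY}.
\item If $p\geq5$ and $g\geq3$, the same holds on the intersection of $\mathcal S_g$ with each Ekedahl--Oort stratum of full support and of positive Coxeter type. There are analogues for $\mathrm{GL}_{2g}$ and $\mathrm{GSO}_{4n}$. This is due to Shimada--Takamatsu \cite{ST}.
\end{enumerate}
\end{theorem}
Shimada--Takamatsu also treat certain supersingular Ekedahl--Oort strata and the locus of $a$-number at least two. They ask which other strata have the same property, and their introduction surveys further cases. These results rest on explicit descriptions of the varieties in question, for particular groups and particular $w$.

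Our first main result needs no such description. For a vertex $x$ in the building of $J_b$ over $F$, let $1/m(x)$ be the first positive jump of the Moy--Prasad filtration $J_b(F)_{x,r}$.

\begin{theorem}[{Cf.\ Theorem~\ref{thm:main} and Proposition~\ref{prop:sharp}}]\label{thm:introA}
Let $p\geq5$, let $w$ have full support and let $Z$ be any irreducible component of $X_{R,w}(b)$. There is a unique vertex $x$ whose parahoric subgroup $J_b(F)_{x,0}$ preserves $Z$. The stabilizer of a general point of $Z$ is contained in
\begin{align*}
J_b(F)_{x,2/m(x)}.
\end{align*}
For every vertex $x$, equality holds for some $w$ and some $Z$ at Iwahori level.
\end{theorem}

Outside of inner forms of type $A$, one always has $m(x)\leq6$. So the answer to (Q3) does not depend on the rank of the group. Write $G=\Res_{F'/F}G'$ with $G'$ absolutely simple.

\begin{theorem}[{Cf.\ Corollary~\ref{cor:torsion} and Proposition~\ref{prop:finite}}]\label{thm:introB}
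Assume that $F$ has characteristic zero.
\begin{enumerate}[(a)]
\item Let $p\geq5$ be unramified in $F'$. Suppose that $J_b(F)$ is not of the form $\mathrm{PGL}_n(\Delta)$ for a division algebra $\Delta$ of index at least $2(p-1)$. Then for all $R$ and all $w$ of full support, the stabilizers are torsion-free on a dense open subset of each irreducible component of $X_{R,w}(b)$.
\item For arbitrary $p$, $F'$ and $J_b$, the same conclusion holds for all but finitely many $w$.
\end{enumerate}
\end{theorem}

The bound $2(p-1)$ cannot be improved, see Example~\ref{ex:division}. For abelian varieties, we obtain the following.

\begin{theorem}[{Cf.\ Theorem~\ref{thm:siegel} and Corollary~\ref{cor:para}}]
Let $p\geq5$ and $g\geq2$. Consider the supersingular locus of the Siegel modular variety of genus $g$ with any parahoric level.
\begin{enumerate}[(a)]
\item The generic automorphism group is $\{\pm1\}$ on its intersection with every EKOR stratum of full support.
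\item The generic automorphism group is $\{\pm1\}$ on each of its irreducible components, except possibly on images of $\lceil g/2\rceil$ explicit flag varieties.
\item For polarizations whose kernel is killed by $p$ and has order $p^{2d}$, where $\lvert g-2d\rvert\geq2$, there are no exceptional components.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{thm:introA} has three steps. In Section~\ref{sec:comp}, we run the Deligne--Lusztig reduction and stop as soon as the support drops. At that moment, the support is a maximal proper subset, which gives the vertex $x$. An element acting trivially on the component must then fix a whole panel pointing away from $x$. In Section~\ref{sec:MP}, we show that a normal subgroup of the parahoric with this property lies in the second step of the Moy--Prasad filtration. In Section~\ref{sec:stab}, we pass from Iwahori level to parahoric level. Section~\ref{sec:siegel} contains the application to abelian varieties.

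Theorem~\ref{thm:introA} also holds for $p=3$ if $G'$ splits over an unramified extension and is not of type $G_2$. We do not determine the finitely many exceptions in Theorem~\ref{thm:introB}~(b). Nor do we decide, for every level, which of the exceptional flag varieties are actually irreducible components. Example~\ref{ex:surface} shows that some are.

\section{Acknowledgements}
The idea of attacking (Q3) by an equivariant projection to a classical Deligne--Lusztig variety, followed by a computation with root subgroups, is due to Shimada--Takamatsu \cite{ST}, who carry it out for positive Coxeter type. For affine Deligne--Lusztig varieties in the affine Grassmannian, (Q1) was answered by Zhou--Zhu \cite{ZZ} and He--Zhou--Zhu \cite{HZZ}.

\section{Notation}\label{sec:notation}
Let $\mathbb F_q$ be the residue field of $F$ and $k=\overline{\mathbb F_q}$ the one of $L$. All varieties are considered up to perfection, and points are $k$-valued. The group $G=\Res_{F'/F}G'$ is adjoint and $F$-simple. It need not be quasi-split.

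Choose a maximal $L$-split torus $S$ defined over $F$ and a $\sigma$-stable alcove $\mathfrak a$ in its apartment, with Iwahori subgroup $I$. The Iwahori--Weyl group is $\widetilde W=W_\af\rtimes\Omega$. We write $S_\af$ for the simple reflections of $W_\af$ and $a_s$ for the simple affine root of $s\in S_\af$. The Frobenius permutes the connected components of the diagram $S_\af$ transitively.

We first remove $b$ from the notation. Let $w\in W_\af\tau$ with $\tau\in\Omega$. If $b$ is basic and $X_w(b)\neq\emptyset$, then $b$ is $\sigma$-conjugate to a representative $\dot\tau$ of $\tau$. So let $b=\dot\tau$. Then $J_b$ is an inner form of $G$ with Frobenius $\Ad(\dot\tau)\circ\sigma$ \cite{Kot}. Replacing $G$ by $J_b$ and $w$ by $w\tau^{-1}$, we may assume that
\begin{align*}
b=1,\qquad w\in W_\af.
\end{align*}
The \emph{$\sigma$-support} $\supp_\sigma(w)$ is now the smallest $\sigma$-stable subset $K\subseteq S_\af$ with $w\in W_K$. Full support means $\supp_\sigma(w)=S_\af$.

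Let $G(L)^1$ be the subgroup generated by all parahoric subgroups. For any $R\subset S_\af$ with $W_R$ finite, not necessarily $\sigma$-stable, we put
\begin{align*}
\Fl=G(L)^1/I,\qquad\Fl_R=G(L)^1/P_R,\qquad\pi_R:\Fl\to\Fl_R.
\end{align*}
The points of $\Fl$ are the alcoves in the building of $G$ over $L$. Denote their relative position by $\inv(\cdot,\cdot)\in W_\af$. The \emph{$s$-panel} of an alcove is the fibre of $\pi_{\{s\}}$ through it, which is a projective line. Let ${}^RW_\af$ be the set of $w\in W_\af$ of minimal length in $W_Rw$. We study
\begin{align*}
X_w=\{\mathfrak c\in\Fl\mid\inv(\mathfrak c,\sigma\mathfrak c)=w\},\qquad X_{R,w}=\pi_R(X_w)\quad(w\in{}^RW_\af).
\end{align*}
Nothing is lost by restricting to these neutral components. Indeed, right multiplication by elements of $\Omega$ identifies the other components with neutral ones, at the cost of conjugating $w$ and $R$.

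The $X_{R,w}$ form a partition of $\Fl_R$ into locally closed pieces, each locally perfectly of finite type, cf.\ \cite[Section~3]{GH15}. Their irreducible components are bounded, i.e.\ contained in Schubert varieties. The stabilizer in $G(F)$ of any point lies in
\begin{align*}
\cG=G(F)\cap G(L)^1.
\end{align*}

Let $O\subseteq S_\af$ be a $\sigma$-orbit and $K=S_\af\setminus O$. The group $W_K$ is finite. The closure of $\mathfrak a$ contains a unique point $x_O$ fixed by $W_K$ and $\sigma$. By a \emph{vertex}, we mean a vertex of the building of $G$ over $F$. Each vertex $x$ is $\cG$-conjugate to exactly one $x_O$. Its stabilizer $\cG_x$ is the parahoric subgroup of $G(F)$ at $x$. This is a maximal bounded subgroup of $\cG$, and it determines $x$. Our reference for Bruhat--Tits theory is \cite{KP}.

\section{Irreducible components}\label{sec:comp}
In this section, $p$ is arbitrary. We collect the known results that we need.
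\begin{theorem}\label{thm:DL}
Let $w\in W_\af$ and $s\in S_\af$.
\begin{enumerate}[(a)]
\item If $\ell(sw\sigma(s))=\ell(w)$, there is a $\cG$-equivariant universal homeomorphism between $X_w$ and $X_{sw\sigma(s)}$ \cite[Corollary~2.5.3]{GH10}.
\item If $\ell(sw\sigma(s))=\ell(w)-2$, then $X_w$ is the disjoint union of two locally closed $\cG$-stable subsets. Up to universal homeomorphism, one is an equivariant $\mathbb G_m$-bundle over $X_{sw}$ and the other is an equivariant $\mathbb A^1$-bundle over $X_{sw\sigma(s)}$. The fibre of the latter over $\mathfrak c$ is the $s$-panel of $\mathfrak c$ with $\mathfrak c$ removed \cite[Corollary~2.5.3]{GH10}.
\item If $X_w\neq\emptyset$, then a sequence of steps $v\mapsto sv\sigma(s)$, none of which increases the length, leads from $w$ to an element that does not have full support \cite{HN,He14,He16}.
\item Let $\supp_\sigma(w)=K\neq S_\af$. Then $Y_w=X_w\cap P_K/I$ is a classical Deligne--Lusztig variety. It is irreducible \cite[Theorem~2]{BR}, and its closure $\bigcup_{v\leq w}Y_v$ in $P_K/I$ contains $\mathfrak a$. The irreducible components of $X_w$ are the disjoint translates $gY_w$ for $g\in\cG/(\cG\cap P_K)$ \cite[Proposition~2.2.1]{GH15}.
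\end{enumerate}
\end{theorem}
In (d), $Y_v$ stands for $X_v\cap P_K/I$. Let us also explain (c). By He--Nie, such a sequence leads to an element $uy$, where $y$ is $\sigma$-straight, $u$ lies in a finite group $W_K$, and $y\sigma(K)y^{-1}=K$. By He, the double coset $IuyI$ lies in the $\sigma$-conjugacy class of $y$. If $X_w\neq\emptyset$, the end point need not itself have a non-empty variety, since the $\mathbb G_m$-bundle in (b) may be the only non-empty piece. We therefore read (c) in the following precise sense, which is the only one we use:
\begin{equation}\label{eq:reduce}
\parbox{0.85\textwidth}{If $w$ has full support and $X_w\neq\emptyset$, then length-preserving steps lead from $w$ to an element $w'$ with $\ell(sw'\sigma(s))=\ell(w')-2$ for some $s$.}
\end{equation}
Iterating \eqref{eq:reduce}, and passing at each length drop to whichever of $sw'$ and $sw'\sigma(s)$ has a non-empty variety, one reaches an element without full support. We deduce \eqref{eq:reduce} from the cited results in the next lemma.

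\begin{lemma}\label{lem:supp}
Let $w\in W_\af$ and $s\in S_\af$, and let $O$ be the $\sigma$-orbit of $s$.
\begin{enumerate}[(a)]
\item If $\ell(sw\sigma(s))=\ell(w)$, then $\supp_\sigma(sw\sigma(s))=\supp_\sigma(w)$.
\item If $\ell(sw\sigma(s))=\ell(w)-2$, then $\supp_\sigma(w)=\supp_\sigma(sw)=\supp_\sigma(sw\sigma(s))\cup O$.
\item Statement \eqref{eq:reduce} holds.
\end{enumerate}
\end{lemma}
\begin{proof}
\begin{enumerate}[(a)]
\item Unless $sw\sigma(s)=w$, we have $sw<w$ or $w\sigma(s)<w$, so that $O\subseteq\supp_\sigma(w)$. This gives one inclusion, and the other follows by symmetry.
\item Put $u=sw\sigma(s)$. Lengths add up in both $sw=u\sigma(s)$ and $w=su\sigma(s)$.
\item Suppose not. Then all steps from $w$ to the element $uy$ above preserve the length. So $uy$ has full support by (a), and $X_{uy}\neq\emptyset$ by Theorem~\ref{thm:DL}~(a). Hence $y$ is $\sigma$-conjugate to $1$ in $G(L)$. A $\sigma$-straight element with Newton point zero has length zero, and $y\in W_\af$, so $y=1$. Then $K$ is a $\sigma$-stable proper subset with $uy\in W_K$, a contradiction.\qedhere
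\end{enumerate}
\end{proof}

\begin{proposition}\label{prop:comp}
Let $w\in W_\af$ have full support, and let $Z$ be an irreducible component of $X_w$.
\begin{enumerate}[(a)]
\item The stabilizer of $Z$ in $\cG$ equals $\cG_x$ for a vertex $x$.
\item Suppose that $x=x_O$. If $j\in\cG$ fixes $Z$ pointwise, then $j$ fixes the $s$-panel of $\mathfrak a$ pointwise for every $s\in O$.
\item The length $\ell(w)$ is larger than the number of $\sigma$-orbits in $S_\af$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on $\ell(w)$. By \eqref{eq:reduce}, Theorem~\ref{thm:DL}~(a) and Lemma~\ref{lem:supp}~(a), we may assume that $\ell(sw\sigma(s))=\ell(w)-2$ for some $s$.

The generic point of $Z$ lies in one of the two bundles of Theorem~\ref{thm:DL}~(b), say $\varphi:X'\to X_u$ with $u\in\{sw,sw\sigma(s)\}$. Then $Z\cap X'$ is an irreducible component of $X'$. Since $\varphi$ is a bundle with irreducible fibres, we have $Z\cap X'=\varphi^{-1}(Z')$ for an irreducible component $Z'$ of $X_u$. Thus $Z$ and $Z'$ have the same stabilizer, and an element fixing $Z$ pointwise also fixes $Z'$ pointwise. If $u$ has full support, we are done by induction.

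Suppose that $u$ does not have full support. By Lemma~\ref{lem:supp}~(b), we must have $u=sw\sigma(s)$ and $\supp_\sigma(u)=S_\af\setminus O$, where $O$ is the orbit of $s$. A reduced word for $u$ meets every orbit other than $O$, and (c) follows. By Theorem~\ref{thm:DL}~(d), we have $Z'=gY_u$ for some $g\in\cG$. This proves (a) with $x=gx_O$.

In the situation of (b), we get $Z'=Y_u$. Write $\pi=\pi_{\{s\}}$. The fixed locus of $j$ in $\Fl$ is closed, and it contains all points but at most one of the $s$-panel of each $\mathfrak c\in Y_u$. Hence it contains $\pi^{-1}(\pi(Y_u))$. As $\pi$ is a $\mathbb P^1$-bundle, it contains the full preimage of the closure of $\pi(Y_u)$. This closure contains $\pi(\mathfrak a)$. So $j$ fixes the $s$-panel of $\mathfrak a$ pointwise. Both $j$ and $\mathfrak a$ are fixed by $\sigma$, so the same holds for all other elements of $O$.
\end{proof}

\section{Moy--Prasad filtrations}\label{sec:MP}
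Throughout this section, we assume that
\begin{equation}\label{eq:hyp}
p\geq5,\quad\text{or }p=3\text{ and $G'$ splits over an unramified extension and is not of type }G_2.
\end{equation}
Let $L'$ be the completed maximal unramified extension of $F'$. Then $G(L)$ is a product of copies of $G'(L')$, one for each connected component of $S_\af$. By \eqref{eq:hyp}, the group $G'_{L'}$ splits over a tame cyclic extension of degree $\varepsilon\in\{1,2,3\}$. We normalize the valuation $\nu$ by $\nu(F'^\times)=\mathbb Z$ and put $e=\nu(p)$.

Let us recall the structure of the Moy--Prasad filtration \cite{MP}, see \cite[Chapter~13]{KP} and \cite[Section~4]{RY}. Let $\mathfrak h$ be the Lie algebra of the split adjoint group over $k$ of the same absolute type as $G'$. The graded Lie algebra of $G'(L')$ is the twisted loop algebra
\begin{align*}
\mathfrak L=\bigl(\mathfrak h\otimes k[t,t^{-1}]\bigr)^\gamma.
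\end{align*}
Here, $\gamma$ acts on $\mathfrak h$ by a pinned automorphism of order $\varepsilon$, it multiplies $t$ by a primitive $\varepsilon$-th root of unity, and $t$ has valuation $1/\varepsilon$. The affine roots are the real roots of the affine Kac--Moody algebra of the same type. Its imaginary roots are the non-zero constants in $\frac1\varepsilon\mathbb Z$. On each connected component $C\subseteq S_\af$, we have
\begin{align*}
\sum_{s\in C}n_sa_s=1/\varepsilon,
\end{align*}
where the $n_s$ are the labels in \cite[Section~4.8]{Kac}.

Fix an orbit $O$, and put $K=S_\af\setminus O$ and $x=x_O$. Then $a_s(x)=0$ for $s\in K$, and $a_s(x)=1/m$ for $s\in O$, where
\begin{align*}
m=m(x)=\varepsilon\sum_{s\in O\cap C}n_s.
\end{align*}
All jumps of the filtration $G(L)_{x,r}$ lie in $\frac1m\mathbb Z$. The set $O\cap C$ is an orbit of an automorphism of the diagram $C$, so the tables of labels give the following bounds.
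\begin{equation}\label{eq:table}
\renewcommand\arraystretch{1.35}
\begin{array}{l|l}
\text{Type of }C&\\\hline
A_n^{(1)},\text{ where }G(F)=\mathrm{PGL}_r(\Delta)&m=\text{index of }\Delta\\
A_n^{(1)}\text{ (outer forms)},\ B_n^{(1)}&m\leq2\\
C_n^{(1)},\ D_n^{(1)},\ F_4^{(1)},\ G_2^{(1)},\ A_n^{(2)},\ D_n^{(2)}&m\leq4\\
E_6^{(1)},\ E_7^{(1)},\ E_8^{(1)},\ E_6^{(2)},\ D_4^{(3)}&m\leq6
\end{array}
\end{equation}

Consider the reductive group and its representation
\begin{align*}
\overline G=G(L)_{x,0}/G(L)_{x,1/m},\qquad V=G(L)_{x,1/m}/G(L)_{x,2/m}.
\end{align*}
Both are defined over $\mathbb F_q$. By Lang's theorem, $\cG_x=G(F)_{x,0}$ surjects onto $\overline G(\mathbb F_q)$, and $G(F)_{x,1/m}$ surjects onto $V(\mathbb F_q)$. The torus $S$ gives a maximal torus $\overline S\subseteq\overline G$. The simple roots of $\overline G$ are the gradients $\dot a_s$ for $s\in K$. We choose root vectors $f_s\in\Lie(\overline G)$ of weight $-\dot a_s$.

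On each simple factor, $V$ is the part of $\mathfrak L$ of degree $1/m$ at $x$, and root vectors of $\overline G$ act by the bracket. So $V$ has a one-dimensional weight space $V_a$ of weight $\dot a$ for each affine root $a$ with $a(x)=1/m$. The only other possible weight is zero, and it occurs only if $m=\varepsilon$.

\begin{lemma}\label{lem:V}
\begin{enumerate}[(a)]
\item If $v\in V$ satisfies $f_sv=0$ for all $s\in K$, then $v\in\bigoplus_{s\in O}V_{a_s}$.
\item The group $\overline G(k)$ acts faithfully on $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
\begin{enumerate}[(a)]
\item For $s\in K$, consider $V$ as a module over the corresponding group $\mathrm{SL}_2$. Its weights are pairings of relative roots with a relative coroot. They have absolute value at most $4$, and at most $2$ if $p=3$. So they lie between $1-p$ and $p-1$. Such a module is a direct sum of symmetric powers $\mathrm{Sym}^n(k^2)$ with $n\leq p-1$ \cite[II.5.6 and II.6.13]{Jan}. In each summand, $f_s$ kills only the lowest weight space.

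We may assume that $v$ is a non-zero weight vector. Suppose first that $v\in V_a$ for a non-simple affine root $a$. In the expansion of $a$ into simple affine roots, the coefficients at $O$ add up to $1$. The positive part of the complex Kac--Moody algebra is generated by the simple root vectors $e_s$. Hence its root space for $a$ is spanned by elements
\begin{align*}
[e_{s_1},[e_{s_2},\dotsc[e_{s_r},e_{s'}]\dotsc]],\qquad r\geq1,\quad s_1,\dotsc,s_r\in K,\quad s'\in O.
\end{align*}
So there is $s\in K$ such that $a-a_s$ is a real or imaginary root. The weight spaces of $V$ for $\dot a+\mathbb Z\dot a_s$ form an $\mathrm{SL}_2$-module. The line $V_a$ lies in its largest irreducible summand. If $a-a_s$ is real, then $\dot a$ is not the lowest weight of this module. If $a-a_s$ is imaginary, then $\dot a=\dot a_s$, which is not the lowest weight either. Thus $f_sv\neq0$.

Suppose now that $v$ has weight zero, so that $m=\varepsilon$. By the first paragraph, $v$ is fixed by each of the groups $\mathrm{SL}_2$, hence by $\overline G$. Let $h\otimes t\in\mathfrak L$ be its component in a simple factor, where $h$ lies in the Cartan subalgebra of $\mathfrak h$. Let $\alpha$ be a root of $\mathfrak h$. If $\varepsilon>1$ and $\gamma\alpha=\alpha$, then $\alpha(h)=0$, since $\gamma$ multiplies $h$ by a non-trivial root of unity. Otherwise, the $\gamma$-orbit of $\alpha$ has $\varepsilon$ elements. Then
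\begin{align*}
y_n=\sum_{i=0}^{\varepsilon-1}\gamma^i(e_\alpha\otimes t^n)
\end{align*}
is a root vector of $\mathfrak L$ for each $n\in\mathbb Z$. Its degree at $x$ lies in $\frac1\varepsilon\mathbb Z$ and grows by $1/\varepsilon$ with $n$. Choose $n$ such that this degree is zero. Then $y_n$ is a root vector of $\overline G$, so $[h\otimes t,y_n]=0$. The coefficient of $e_\alpha\otimes t^{n+1}$ in this bracket is $\alpha(h)$.

We see that all roots vanish on $h$. As $\mathfrak h$ is the Lie algebra of an adjoint group, $h=0$. This contradicts $v\neq0$.
\item Each connected component of $K$ is adjacent to some $s\in O$. Hence the corresponding simple factor of $\overline G$ acts non-trivially on $V$. So the kernel of the action is a normal subgroup containing no simple factor, and it is central. Its elements lie in $\overline S$ and are killed by $\dot a_s$ for $s\in K$. They are also killed by $\dot a_s$ for $s\in O$, as these are weights of $V$. Since $G$ is adjoint, these gradients generate the character lattice of $\overline S$.\qedhere
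\end{enumerate}
\end{proof}

\begin{proposition}\label{prop:normal}
Let $N$ be a normal subgroup of $\cG_x$, and put $N^+=N\cap G(F)_{x,1/m}$. Assume that $N^+$ fixes the $s$-panel of $\mathfrak a$ pointwise for every $s\in O$. Then $N\subseteq G(F)_{x,2/m}$.
\end{proposition}
\begin{proof}
We grade $V$ by height. The height of $V_a$ is the sum of the coefficients of $a$ in the simple affine roots, and the height of the zero weight space is $\sum_{s\in C}n_s\geq2$. All heights are positive, and the part of height one is $\bigoplus_{s\in O}V_{a_s}$.

Let $s\in O$. The positive depth part of the torus and the groups of all positive affine roots other than $a_s$ lie in the pro-unipotent radical of $P_{\{s\}}$. Therefore
\begin{equation}\label{eq:panel}
\parbox{0.85\textwidth}{an element of $G(L)_{x,1/m}$ fixes the $s$-panel of $\mathfrak a$ pointwise if and only if its image in $V$ has component zero in $V_{a_s}$.}
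\end{equation}
Let $E\subseteq V$ be the $k$-span of the image of $N^+$. It is stable under $\overline G(\mathbb F_q)$, and by \eqref{eq:panel} its elements have no component of height one.

Suppose that $E\neq0$. Choose $v\in E\setminus\{0\}$ such that the largest height $d$ occurring in $v$ is as small as possible. Then $d\geq2$. Let $v_d$ be the component of $v$ of height $d$. Let $\overline U\subseteq\overline G$ be generated by the negative root subgroups, and let $\overline U_2$ be generated by the non-simple ones. We identify $\overline U/\overline U_2$ with $\bigoplus_{s\in K}kf_s$.

Take $u\in\overline U(\mathbb F_q)$ with image $\sum c_sf_s$. The vector $uv-v\in E$ involves only heights smaller than $d$, so it is zero. Its component of height $d-1$ is $\sum c_sf_sv_d$. By Lang's theorem, the images of these elements $u$ form an $\mathbb F_q$-structure on $\bigoplus kf_s$, so they span it over $k$. Hence $f_sv_d=0$ for all $s\in K$. This contradicts Lemma~\ref{lem:V}~(a). We conclude that $N^+\subseteq G(F)_{x,2/m}$.

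Now let $n\in N$ be arbitrary. For $u\in G(F)_{x,1/m}$, the commutator of $n$ and $u$ lies in $N^+$, hence in $G(F)_{x,2/m}$. So $n$ acts trivially on $V(\mathbb F_q)$, and thus on $V$. By Lemma~\ref{lem:V}~(b), the image of $n$ in $\overline G$ is trivial. This means $N=N^+$.
\end{proof}

We will combine this with the following standard fact.
\begin{lemma}\label{lem:torsion}
If $r>e/(p-1)$, then $G(F)_{x,r}$ is torsion-free.
\end{lemma}
\begin{proof}
For a non-zero endomorphism $A$ of $\mathfrak g=\Lie(G)(F)$, let $o(A)$ be the largest real number such that $A\mathfrak g_{x,r'}\subseteq\mathfrak g_{x,r'+o(A)}$ for all $r'$. Let $1\neq j\in G(F)_{x,r}$. Then $A=\Ad(j)-1$ is non-zero because $G$ is adjoint, and $o(A)\geq r$. For a prime $l$, we have
\begin{align*}
\Ad(j^l)-1=lA+\sum_{i=2}^{l-1}\binom liA^i+A^l.
\end{align*}
The term $lA$ has strictly smaller value under $o$ than all other terms. For $l=p$, this uses $e+o(A)<p\,o(A)$. Hence $j^l\neq1$.
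\end{proof}

\section{Generic stabilizers}\label{sec:stab}
For a bounded irreducible subvariety $Z\subset\Fl_R$, let $N_Z\subseteq\cG$ be the group of elements fixing $Z$ pointwise. We call it the \emph{generic stabilizer}, for the following reason.
\begin{lemma}\label{lem:generic}
On a dense open subset of $Z$, the stabilizer of each point equals $N_Z$.
\end{lemma}
\begin{proof}
As $Z$ is bounded, $N_Z$ is open, and the set of elements fixing some point of $Z$ is bounded. So this set is a finite union of cosets $jN_Z$. All elements of a coset have the same fixed locus in $Z$. For $j\notin N_Z$, this locus is a proper closed subset.
\end{proof}

An element that fixes a point of $X_{R,w}$ need not fix any point of $X_w$ above it. We will circumvent this by considering pro-$p$ subgroups. The description of the fibres used below is essentially contained in \cite[Section~4.1]{GH15}. We include a proof, since $R$ need not be $\sigma$-stable.

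\begin{lemma}\label{lem:fibre}
For $w\in{}^RW_\af$, the fibres of $X_w\to X_{R,w}$ are finite of cardinality prime to $p$.
\end{lemma}
\begin{proof}
Let $R'$ be the largest subset of $R$ with $w\sigma(R')w^{-1}=R'$. Take $\mathfrak c,\mathfrak c'$ in the same fibre, and put $v=\inv(\mathfrak c,\mathfrak c')\in W_R$. We claim that $v\in W_{R'}$.

Passing through $\mathfrak c'$, we find $\inv(\mathfrak c,\sigma\mathfrak c')=vw$, which has length $\ell(v)+\ell(w)$. Passing through $\sigma\mathfrak c$, we find that it equals $wv'$ for some $v'\leq\sigma(v)$. Hence $vw=w\sigma(v)$, and lengths add up on both sides. Write $\Inv(v)$ for the set of positive affine roots $a$ with $v^{-1}a$ negative. Then
\begin{align*}
\Inv(v)\sqcup v\Inv(w)=\Inv(w)\sqcup w\sigma(\Inv(v)).
\end{align*}
As $w\in{}^RW_\af$, the sets $\Inv(v)$ and $\Inv(w)$ are disjoint. So $\Inv(v)=w\sigma(\Inv(v))$. This set has the same span as the simple affine roots occurring in $v$. Thus $(w\sigma)^{-1}$ preserves the root system generated by these simple roots. It also sends their positive roots to positive roots, so it permutes the simple ones. This proves the claim.

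Write $\mathfrak c=gI$. After multiplying $g$ on the right by an element of $I$, we have $g^{-1}\sigma(g)=i\dot w$ with $i\in I$. By the claim, the fibre consists of those $ghI$ with $h\in P_{R'}$ for which $h^{-1}i\dot w\sigma(h)\in IwI$. Let $M$ be the reductive quotient of $P_{R'}$ and $B\subseteq M$ the image of $I$. The map $\Ad(\dot w)\circ\sigma$ induces a Frobenius endomorphism $\phi$ of $M$ preserving $B$. Since $w$ is minimal in $W_{R'}w$, our condition becomes $\bar h^{-1}\bar i\phi(\bar h)\in B$. By Lang's theorem for $B$, the fibre is in bijection with $(M/B)^\phi$. This set has $\sum q^{\ell(v)}\equiv1\pmod p$ elements, where $v$ runs through the $\phi$-fixed elements of $W_{R'}$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $Z$ be an irreducible component of $X_{R,w}$, and let $Q\subseteq N_Z$ be a pro-$p$ subgroup. Then $Q$ fixes pointwise an irreducible component $\widetilde Z$ of $X_w$ such that $\pi_R(\widetilde Z)$ is a dense subset of $Z$.
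\end{lemma}
\begin{proof}
By Lemma~\ref{lem:fibre}, the group $Q$ has a fixed point in the fibre over each point of $Z$. So the fixed locus of $Q$ in the bounded variety $X_w\cap\pi_R^{-1}(Z)$ has an irreducible component $\widetilde Z$ dominating $Z$. Let $Z'\supseteq\widetilde Z$ be an irreducible component of $X_w$. Then $\pi_R(Z')\subseteq Z$ by maximality of $Z$. As the fibres are finite, $\dim Z'\leq\dim Z\leq\dim\widetilde Z$. Hence $Z'=\widetilde Z$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $w\in{}^RW_\af$ have full support, and let $Z$ be an irreducible component of $X_{R,w}$.
\begin{enumerate}[(a)]
\item The stabilizer of $Z$ in $\cG$ equals $\cG_x$ for a vertex $x$.
\item If \eqref{eq:hyp} holds, then $N_Z\subseteq G(F)_{x,2/m(x)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\widetilde Z$ be any irreducible component of $X_w$ whose image is a dense subset of $Z$. One exists by Lemma~\ref{lem:lift} with $Q=1$. By Proposition~\ref{prop:comp}~(a), its stabilizer is $\cG_x$ for a vertex $x$. The stabilizer of $Z$ is bounded and contains $\cG_x$, so the two are equal. This proves (a). It also shows that $x$ does not depend on the choice of $\widetilde Z$.

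For (b), we may translate $Z$ and assume that $x=x_O$. The group $N_Z$ is normal in $\cG_x$. Apply Lemma~\ref{lem:lift} to the pro-$p$ group $Q=N_Z\cap G(F)_{x,1/m(x)}$. The resulting component $\widetilde Z$ has stabilizer $\cG_x$. By Proposition~\ref{prop:comp}~(b), the group $Q$ fixes the $s$-panel of $\mathfrak a$ pointwise for all $s\in O$. We conclude by Proposition~\ref{prop:normal}.
\end{proof}

\begin{corollary}\label{cor:torsion}
In the situation of Theorem~\ref{thm:main}~(b), the group $N_Z$ is torsion-free whenever $e\,m(x)<2(p-1)$. For $e=1$ and $p\geq5$, this inequality holds unless $G(F)=\mathrm{PGL}_n(\Delta)$ with $\Delta$ of index at least $2(p-1)$.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{thm:main} with Lemma~\ref{lem:torsion} and \eqref{eq:table}.
\end{proof}

The bound in Theorem~\ref{thm:main} is attained at every vertex.
\begin{proposition}\label{prop:sharp}
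Assume \eqref{eq:hyp}. For each vertex $x$, there exist $w\in W_\af$ of full support and an irreducible component $Z$ of $X_w$ with stabilizer $\cG_x$ such that $N_Z=G(F)_{x,2/m(x)}$.
\end{proposition}
\begin{proof}
We may assume that $x=x_O$. Let $u$ be a product of simple reflections, one from each $\sigma$-orbit in $K=S_\af\setminus O$. Pick $s\in O$ and put $w=su\sigma(s)$.

We claim that $\ell(w)=\ell(u)+2$. Otherwise $su=u\sigma(s)$, since both sides are longer than $u$. Then $\sigma(s)=s$ and $ua_s=a_s$. As $a_s$ is antidominant for $W_K$, every simple reflection occurring in $u$ commutes with $s$. Applying $\sigma$, we see that $s$ commutes with all of $K=S_\af\setmin\{s\}$. This is impossible in an affine Dynkin diagram.

The element $sw=u\sigma(s)$ has full support, and its length is the number of $\sigma$-orbits. So $X_{sw}=\emptyset$ by Proposition~\ref{prop:comp}~(c). Thus $X_w$ is the $\mathbb A^1$-bundle over $X_u$ from Theorem~\ref{thm:DL}~(b). The preimage $Z$ of $Y_u$ is an irreducible component with stabilizer $\cG_x$. It lies in the union of the $P_K$-translates of the $s$-panel of $\mathfrak a$. The group $G(L)_{x,2/m(x)}$ is normal in $P_K$, so it fixes this union pointwise by \eqref{eq:panel}. The reverse inclusion is Theorem~\ref{thm:main}.
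\end{proof}

\begin{example}\label{ex:division}
Let $p\geq5$, and let $\Delta$ be a central division algebra over $\mathbb Q_p$ of index $2(p-1)$. Take $G(F)=\Delta^\times/\mathbb Q_p^\times$. This corresponds to a superbasic element of $\mathrm{PGL}_{2(p-1)}$. There is a single vertex $x$, and $2/m(x)=1/(p-1)$. The field $\mathbb Q_p(\zeta_p)$ embeds into $\Delta$, and $\zeta_p-1$ has valuation $1/(p-1)$. So $\zeta_p$ is an element of order $p$ in the generic stabilizer of the component from Proposition~\ref{prop:sharp}.
\end{example}

For the remaining groups and primes, such examples are at least rare.
\begin{proposition}\label{prop:finite}
Let $F$ have characteristic zero, with $p$ arbitrary. There are only finitely many $w\in{}^RW_\af$ such that $N_Z$ has torsion for some irreducible component $Z$ of $X_{R,w}$.
\end{proposition}
\begin{proof}
Only finitely many $w$ do not have full support. For the others, Theorem~\ref{thm:main}~(a) allows us to assume that $N_Z$ is normal in $\cG_x$, where $x$ is one of the finitely many vertices $x_O$. The elements of prime order in $\cG_x$ form finitely many conjugacy classes. This follows from the Sylow theorems and, for the prime $p$, from \cite[Theorem~4.23]{DDMS}. So it suffices to bound $\ell(w)$ when $N_Z$ contains the closed normal subgroup $N\subseteq\cG_x$ generated by a fixed element $j\neq1$.

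The Lie algebra of $N$ is an ideal in the simple $\mathbb Q_p$-Lie algebra $\Lie(G)(F)$. If it were zero, then $N$ would be finite and $j$ would have an open centralizer, forcing $\Ad(j)=1$. Hence $N$ is open. By Burnside's theorem, $\Ad(N)$ spans the algebra of $F'$-linear endomorphisms of $\Lie(G')$. Consequently, the $N$-stable lattices in each simple factor of $\Lie(G)(L)$ form a bounded set up to homothety.

If $N$ fixes $gP_R$, then it preserves the translate under $\Ad(g)$ of a fixed $P_R$-stable lattice in each factor. As $\Ad(g)$ has determinant one on each factor, $g$ lies in a bounded subset of $G(L)$. Then so does $g^{-1}\sigma(g)$, and $\ell(w)$ is bounded.
\end{proof}

\section{Siegel modular varieties}\label{sec:siegel}
Let $p\geq5$ and $g\geq2$, and let $D\subseteq\{0,\dotsc,g\}$ be non-empty. Denote by $\mathcal A_D$ the Siegel modular variety over $k$ with parahoric level of type $D$ and a sufficiently small level away from $p$. It parametrizes compatible chains of isogenies between polarized abelian varieties $(A_d,\lambda_d)_{d\in D}$ of dimension $g$, where $\ker(\lambda_d)\subseteq A_d[p]$ has order $p^{2d}$. For $z\in\mathcal A_D$, we write $\Aut(z)$ for the finite group of automorphisms of the polarized chain, disregarding the level away from $p$. Let $\mathcal S_D\subset\mathcal A_D$ be the supersingular locus.

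Let $\mathbb V$ be the polarized supersingular isocrystal of dimension $2g$, with Frobenius $\mathsf F$ and Verschiebung $\mathsf V$. It has a complete decreasing lattice chain $(\mathbb M_n)_{n\in\mathbb Z}$ with
\begin{align*}
\mathbb M_{n+2g}=p\mathbb M_n,\qquad\mathbb M_n^\vee=\mathbb M_{-n},\qquad\mathsf F\mathbb M_n=\mathsf V\mathbb M_n=\mathbb M_{n+g}.
\end{align*}
We let $G$ be the inner form of $\mathrm{PGSp}_{2g}$ over $\mathbb Q_p$ defined by $\mathsf F$, and we let $\mathfrak a$ be this chain. Then $S_\af=\{s_0,\dotsc,s_g\}$ with $\sigma(s_i)=s_{g-i}$. Put $R=\{s_i\mid i\notin D\}$. The points of $\Fl_R$ are the self-dual periodic lattice chains indexed by $\pm D+2g\mathbb Z$. Those consisting of lattices stable under $\mathsf F$ and $\mathsf V$ form a closed subset $X_D$, which is a finite union of pieces $X_{R,w}$.

By Rapoport--Zink uniformization \cite[Theorem~6.30]{RZ}, cf.\ also \cite[Section~3.2]{Zhu}, the perfection of $\mathcal S_D$ is covered by \'etale maps $\theta:X_D\to\mathcal S_D$. The chain of Dieudonn\'e modules of $\theta(y)$ is isomorphic to $y$, and the EKOR strata pull back to the pieces $X_{R,w}$. In particular, $\Aut(\theta(y))$ is a finite subgroup of $\Sp(\mathbb V)$ which commutes with $\mathsf F$ and fixes $y$. The kernel of its map to $\cG$ is $\{\pm1\}$.

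For $0\leq i\leq g/2$, put $K_i=S_\af\setminus\{s_i,s_{g-i}\}$ and
\begin{align*}
\mathcal F_i=\pi_R(P_{K_i}/I).
\end{align*}
This is a partial flag variety of $\Sp_{2i}\times\mathrm{GL}_{g-2i}\times\Sp_{2i}$. It is contained in $X_D$. Indeed, each lattice $M$ occurring in a point of $\mathcal F_i$ satisfies $\mathbb M_n\supseteq M\supseteq\mathbb M_{n'}$ with $n'-n\leq g$. So $\mathsf FM$ and $\mathsf VM$ lie in $\mathbb M_{n+g}\subseteq M$.

\begin{theorem}\label{thm:siegel}
Let $Y$ be one of the following varieties.
\begin{enumerate}[(a)]
\item An irreducible component of the intersection of $\mathcal S_D$ with an EKOR stratum of full support.
\item An irreducible component of $\mathcal S_D$ which is not the image of a $\cG$-translate of $\mathcal F_i$ for any $i<g/2$.
\end{enumerate}
Then $\Aut(z)=\{\pm1\}$ for all $z$ in a dense open subset of $Y$.
\end{theorem}
\begin{proof}
\begin{enumerate}[(a)]
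\item The variety $Y$ is dominated by an irreducible component $Z$ of some $X_{R,w}$ with $w$ of full support. By Lemma~\ref{lem:generic} and Corollary~\ref{cor:torsion}, a general point $y\in Z$ has torsion-free stabilizer in $\cG$. So $\Aut(\theta(y))=\{\pm1\}$.
\item Now $Y$ is the image of an irreducible component $Z$ of $X_D$, which is the closure of a component of some $X_{R,w}$. If $w$ has full support, we argue as in (a). Otherwise, $w\in W_{K_i}$ for some $i$, and $Z$ lies in a translate of $\mathcal F_i$ by Theorem~\ref{thm:DL}~(d). As $\mathcal F_i\subseteq X_D$, we may assume that $Z=\mathcal F_i$. By hypothesis, $i=g/2$.

We have $D\neq\{g/2\}$, for otherwise $Z$ would be a single point inside the positive dimensional variety $\mathcal F_0$. So at least one factor of $\Sp_g\times\Sp_g$ acts non-trivially on $Z$. The stabilizer of $Z$ is $\cG_x$, where $x$ is the vertex of the orbit $\{s_{g/2}\}$ and $m(x)=2$.

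Let $y\in Z$ be general and $j\in\Aut(\theta(y))$. By Lemma~\ref{lem:generic}, the element $j$ fixes $Z$ pointwise. Hence its image in one of the two factors $\Sp_g(k)$ is $\pm1$. The Frobenius fixes $j$ and swaps the two factors. So after replacing $j$ by $-j$ if necessary, both images are trivial. Then $j$ maps into $G(F)_{x,1/2}$, which is torsion-free by Lemma~\ref{lem:torsion}. Thus $j=\pm1$.\qedhere
\end{enumerate}
\end{proof}

\begin{corollary}\label{cor:para}
Let $0\leq d\leq g$ with $\lvert g-2d\rvert\geq2$. Then the generic automorphism group on every irreducible component of $\mathcal S_{\{d\}}$ is $\{\pm1\}$.
\end{corollary}
\begin{proof}
We first recall why each irreducible component $Y$ of $\mathcal S_{\{d\}}$ has dimension at least $\lfloor g^2/4\rfloor$. The variety $\mathcal A_{\{d\}}$ has pure dimension $g(g+1)/2$ \cite{NO}. In an irreducible variety, the locus where the Newton polygon differs from the generic one is empty or of pure codimension one \cite[Theorem~4.1]{dJO}. Starting from a component of $\mathcal A_{\{d\}}$, we thus reach $Y$ through a chain of irreducible subvarieties in which the dimension drops by one and the generic Newton polygon changes at each step. Chains of symmetric Newton polygons have length at most $g(g+1)/2-\lfloor g^2/4\rfloor$ \cite{Oor}. This gives the bound.

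By Theorem~\ref{thm:siegel}~(b), it remains to see that $\dim\mathcal F_i<\lfloor g^2/4\rfloor$ for $i<g/2$. If $i\leq d\leq g-i$, then $\mathcal F_i$ is a Grassmannian of dimension
\begin{align*}
(d-i)(g-d-i)\leq d(g-d)=\frac{g^2-(g-2d)^2}4<\lfloor g^2/4\rfloor.
\end{align*}
Otherwise, it is a variety of isotropic subspaces in a vector space of dimension $2i$. So its dimension is at most $i^2<\lfloor g^2/4\rfloor$.
\end{proof}

\begin{example}\label{ex:surface}
The exceptions in Theorem~\ref{thm:siegel}~(b) cannot be omitted. Let $g=2$, $D=\{1\}$ and $p\equiv3\pmod4$. The elliptic curve $E:y^2=x^3-x$ is supersingular and has an automorphism $\iota$ of order four. The subgroups $H\cong\alpha_p$ of $E^2$ form a projective line. The $p$-th multiple of the product polarization descends to each $E^2/H$, which gives a curve in $\mathcal S_{\{1\}}$. This curve is an irreducible component, since the locus of $p$-rank zero has dimension one \cite{NO}. The diagonal action of $\iota$ on $\Lie(E^2)$ is by a scalar, so it preserves every $H$. Hence every point of this component has an automorphism of order four.
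\end{example}

\end{document}
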